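\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\logmea{\mathrm{logmea}\,}
\def\W{\mathrm{W}}
\def\D{\mathcal{D}}
\def\Rr{\mathcal{R}}

\begin{document}

\title[Sharp Wiman-Valiron theory for Wilson series]{Sharp Wiman-Valiron theory for series based on the Wilson operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng proved two Wiman-Valiron estimates for the Wilson series of an entire function of order smaller than $\frac13$. We determine how far each of them extends. (i) The concentration of the series around its maximal term holds for every order smaller than $\frac12$, and for many series of order $\frac12$. A termwise form of it holds for every convergent Wilson series, and the width that we obtain is optimal. (ii) The comparison of $\D_\W^nf$ with $f$ holds up to minimal type of order $\frac12$, and no further. We find its optimal error term, which changes at order $\frac13$, and the growth condition under which the exceptional set has finite logarithmic measure. An application to Wilson difference equations is given.
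\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f$ be an entire function with maximum modulus $M(r;f)$ and \textbf{\textit{order}}
\[
\sigma:=\limsup_{r\to\infty}\frac{\ln^+\ln^+M(r;f)}{\ln r}.
\]
When $\sigma<\frac12$, it is the sum of a \textit{Wilson series}
\[
f(x)=\sum_{k=0}^\infty a_kP_k(x),\qquad P_k(x):=x(x+1^2)\cdots(x+(k-1)^2).
\]
Let $N$ be the index of the largest term of this series at $x=r$. Cheng \cite{Cheng} proved two statements for transcendental $f$ of order $\sigma<\frac13$, both valid for $r=|x|$ outside a set of finite logarithmic measure. His main theorem says that the terms with $|k-N|\ge\kappa$ are negligible, where $\kappa$ is of size $\sqrt{N(\ln N)^2(\ln\ln N)^{1+\delta}}$. His second theorem says that the \textit{Wilson operator} $\D_\W$ satisfies
\begin{equation}\label{old}
\Big(\frac xN\Big)^n(\D_\W^nf)(x)=f(x)+O\Big(\frac\kappa N\Big)M(r;f).
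\end{equation}
The purpose of this paper is to settle what happens from order $\frac13$ onwards. The first statement turns out to remain true, while \eqref{old} does not.

\bigskip
We recall the background. The theory of the maximal term of a power series is due to Wiman and Valiron \cite{Valiron}, and Hayman's survey \cite{Hayman} presents it by means of K\"ovari's comparison sequences. Ishizaki and Yanagihara \cite{IY} carried this method over to Newton series of order smaller than $\frac12$. Cheng \cite{Cheng} adapted it to Wilson series, and Cheng and Chiang \cite{CC} to Askey-Wilson series. To our knowledge, the range $\sigma<\frac13$ has not been enlarged since \cite{Cheng}.

A second approach, due to Macintyre \cite{Macintyre} and developed by Bergweiler, Rippon and Stallard \cite{BRS}, rests on the convexity of $\ln M(r;f)$ in $\ln r$. Bergweiler \cite{Bergweiler} showed that the size of the disks in that approach is decided by the convergence of an integral $\int^\infty dt/\psi(t)$. For the ordinary difference operator, Bergweiler and Langley \cite{BL} and Chiang and Feng \cite{CF} compared differences directly with derivatives. The estimates in \cite{CF} reach all orders smaller than $1$, but they concern the central index of the power series and not that of an interpolation series. We borrow the convexity argument and the integral criterion from the first group of papers, and the comparison with derivatives from the second.

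\bigskip
Our results are as follows.
\begin{enumerate}[(a)]
\item Cheng's main theorem holds for every order smaller than $\frac12$, with a bound smaller than every power of $N$. Once $\kappa$ is multiplied by $\sqrt{1+N^2/r}$, it also holds for Wilson series that converge much more slowly (Theorem~\ref{tail}). This width is optimal (Theorem~\ref{sharptail}).
\item The correct replacement for $\kappa$ in \eqref{old} is
\[
\sqrt{\psi(N)\big(\ln N+N^3/r\big)},\qquad\text{where }\int^\infty\frac{dt}{\psi(t)}<\infty
\]
(Theorems~\ref{WV} and \ref{sharpWV}). In particular, \eqref{old} is false for some function of each order $\sigma\in[\frac13,\frac12)$.
\item With error $o(M(r;f))$, the relation holds outside a set of logarithmic density zero whenever $\ln M(r;f)=o(\sqrt r)$. It holds outside a set of finite logarithmic measure whenever $\int^\infty(\ln M(r;f))^2r^{-2}\,dr<\infty$ (Corollary~\ref{little}). Both growth conditions are sharp.
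\end{enumerate}
We also show that the maximal term has the same order as $f$ when $\frac13\le\sigma<\frac12$, a point left open in \cite[\S4]{Cheng}.

The proof in \cite{Cheng} needs $P_N(x)/x^N\to1$ on $|x|=r$, that is, $N^3/r\to0$. For (a) we avoid this by comparing terms of the series at two nearby radii. For (b) the size of $N^3/r$ really matters, because the Wilson maximal term can exceed $M(r;f)$ by a factor $e^{cN^3/r}$.

\bigskip
The paper is organized as follows. In \S\ref{sec:DW} we collect facts about the operator and the basis, and in \S\ref{sec:Main} we state the main results. The maximal term and the central index are studied in \S\ref{sec:Prop}, and the main results are proved in \S\ref{sec:Proofs}. Difference equations are treated in \S\ref{sec:App}.

We use the following notations:
\begin{enumerate}[(i)]
\item $\logmea E:=\int_Edr/r$ for $E\subset[1,\infty)$. The set $E$ has \textit{logarithmic density zero} if $\logmea(E\cap[1,R])=o(\ln R)$ as $R\to\infty$.
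\item $C$ and $c$ are positive constants that may change at each occurrence, and $X\asymp Y$ means $cY\le X\le CY$ for large values of the variable.
\end{enumerate}

\section{The Wilson operator and the Wilson basis}\label{sec:DW}

\begin{definition}
Put $x^\pm:=(\sqrt x\pm\frac i2)^2$. The \textbf{\textit{Wilson operator}} is
\[
(\D_\W f)(x):=\frac{f(x^+)-f(x^-)}{2i\sqrt x}.
\]
A \textbf{\textit{Wilson series}} is a series $\sum_{k\ge0}a_kP_k(x)$, where $P_k(x)=\prod_{j=0}^{k-1}(x+j^2)$. Its \textbf{\textit{normalized coefficients}} are $c_0:=|a_0|$ and
\[
c_k:=|a_k|\,((k-1)!)^2\qquad(k\ge1).
\]
For $r>0$ we write $T_k(r):=|a_k|P_k(r)$.
\end{definition}

The basis in \cite{Cheng} is $\tau_k(x;0)=(-1)^kP_k(x)$, and the sign plays no role. For $k\ge1$ we have $T_k(r)=c_kr\prod_{j=1}^{k-1}(1+r/j^2)$, so the product formula for $\sinh(\pi\sqrt r)$ gives
\begin{equation}\label{size}
c_k\le T_k(r)\le c_ke^{4\sqrt r}\qquad(r\ge1).
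\end{equation}
Thus $c_k\to0$ if the series converges on $\mathbb C$, and the series converges locally uniformly if $\sum c_k<\infty$. We shall often use the logarithmic derivative
\begin{equation}\label{lambda}
\lambda_k(r):=\frac{rP_k'(r)}{P_k(r)}=\sum_{j=0}^{k-1}\frac r{r+j^2},\qquad k-\frac{k^3}r\le\lambda_k(r)\le k .
\end{equation}
From $\D_\W P_k(x)=k\prod_{j=0}^{k-2}(x+(j+\frac12)^2)$ \cite[Proposition 2.8]{Cheng} we obtain in the same way
\begin{equation}\label{DP}
\Big(k-\frac{k^3}r\Big)P_k(r)\le r(\D_\W P_k)(r)\le kP_k(r).
\end{equation}
If a Wilson series converges locally uniformly to $f$, termwise integration gives
\begin{equation}\label{coef}
a_k=\frac1{2\pi i}\int_{|y|=t}\frac{f(y)}{P_{k+1}(y)}\,dy\qquad(t>k^2).
\end{equation}
In particular the expansion is unique, and it terminates exactly when $f$ is a polynomial.

\begin{lemma}\label{divdiff}
If $f$ is entire, $n\ge1$ and $|x|=r\ge n^2$, then
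\[
|(\D_\W^nf)(x)-f^{(n)}(x)|\le2n\sqrt r\max_{|y-x|\le2n\sqrt r}|f^{(n+1)}(y)|.
\]
\end{lemma}
\begin{proof}
Let $x_j:=(\sqrt x+i(j-\frac n2))^2$ for $0\le j\le n$. Since $x_n-x_0=2in\sqrt x$, induction on $n$ shows that $(\D_\W^nf)(x)$ is $n!$ times the divided difference $f[x_0,\dots,x_n]$. By the Hermite-Genocchi formula, this is an average of $f^{(n)}$ over the convex hull of the $x_j$. Finally, $|x_j-x|\le n\sqrt r+n^2/4\le2n\sqrt r$.
\end{proof}

The next result is essentially N\o rlund's convergence criterion for Stirling's series \cite{Norlund}; see also \cite{Buck}. It appears in \cite[Theorem 2.10]{Cheng} with the smaller constant $2\ln2$. We include the proof because we need the decay of $c_k$.

\begin{proposition}\label{expansion}
Let $f$ be entire and suppose that
\begin{equation}\label{type}
\gamma:=\limsup_{r\to\infty}\frac{\ln^+M(r;f)}{\sqrt r}<2\ln(1+\sqrt2).
\end{equation}
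Then $f$ is the sum of a Wilson series with $\limsup c_k^{1/k}<1$. If $\gamma=0$, then $c_k^{1/k}\to0$.
\end{proposition}
\begin{proof}
Define $a_k$ by \eqref{coef}, and fix $s>1$. Newton's interpolation formula gives
\[
f(x)-\sum_{j=0}^ka_jP_j(x)=\frac{P_{k+1}(x)}{2\pi i}\int_{|y|=s^2k^2}\frac{f(y)\,dy}{(y-x)P_{k+1}(y)}\qquad(|x|<s^2k^2).
\]
On this circle, $|P_{k+1}(y)|\ge\prod_{j=0}^k(s^2k^2-j^2)=(k!)^2e^{kI(s)+o(k)}$, where
\[
I(s):=2+\int_0^1\ln(s^2-u^2)\,du=(s+1)\ln(s+1)-(s-1)\ln(s-1).
\]
Also $P_{k+1}(x)=O((k!)^2)$ on compact sets. So both $c_k$ and the remainder are at most $e^{k(\gamma s-I(s))+o(k)}$ in modulus. Now $I(\sqrt2)=2\sqrt2\ln(1+\sqrt2)$, and $I(s)\to\infty$ as $s\to\infty$.
\end{proof}

\section{Main results}\label{sec:Main}

\begin{definition}
The \textbf{\textit{Wilson maximal term}} and \textbf{\textit{Wilson central index}} of a non-zero Wilson series $f$ with $c_k\to0$ are
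\[
\mu_\W(r;f):=\max_kT_k(r)\quad\text{and}\quad\nu_\W(r;f):=\max\{k:T_k(r)=\mu_\W(r;f)\}.
\]
We omit $f$ when it is understood, and we always write $N:=\nu_\W(r)$.
\end{definition}

\begin{definition}
A \textbf{\textit{gauge}} is a continuous non-decreasing function $\psi:[0,\infty)\to(0,\infty)$ such that $\psi(t)/t\to\infty$, $\psi(t)=O(t^{3/2})$, and $\psi(2t)\le4\psi(t)$ for large $t$. It is \textbf{\textit{convergent}} or \textbf{\textit{divergent}} according as $\int_0^\infty dt/\psi(t)$ is finite or infinite.
\end{definition}

We specify gauges by their values for large $t$. The one used in \cite{Cheng} is $\psi_\delta(t):=t\ln t(\ln\ln t)^{1+\delta}$, which is convergent exactly when $\delta>0$. The following is our main theorem.

\begin{theorem}\label{tail}
Let $f$ be a non-terminating Wilson series with $c_k\to0$, and let $\psi$ be a convergent gauge. Then there is a set $E$ of finite logarithmic measure with the following properties.
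\begin{enumerate}[(i)]
\item For every $A>0$, all sufficiently large $r\notin E$ and all $k\ge0$,
\[
T_k(r)\le\mu_\W(r)\exp\Big(-\frac{A(k-N)^2}{(1+m^2/r)\psi(m)}\Big),\qquad m:=\max\{k,N\}.
\]
\item Suppose that $c_k\le\exp(-k^\alpha)$ for some $\alpha>\frac12$ and all large $k$. Then for all $h\in\mathbb R$ and $A,\beta>0$,
\begin{equation}\label{tailest}
\sum_{k:|k-N|\ge\kappa}(1+k)^hT_k(r)=o\big(N^{-A}\mu_\W(r)\big)
\end{equation}
as $r\to\infty$ outside $E$, where $\kappa=\sqrt{\beta(1+N^2/r)\psi(N)\ln N}$.
\item If $\limsup c_k^{1/k}<1$, then \eqref{tailest} holds with $\kappa=\sqrt{\beta\psi(N)\ln N}$. This applies to every transcendental entire function satisfying \eqref{type}, and so to every one of order smaller than $\frac12$.
\end{enumerate}
\end{theorem}

For $\psi=\psi_\delta$ and $\sigma<\frac13$, part (iii) contains \cite[Theorem 3.2]{Cheng}. We turn to Wilson differences. Given a gauge $\psi$, put
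\begin{equation}\label{K}
K=K(r):=\sqrt{\psi(N)\Big(\ln N+\frac{N^3}r\Big)}.
\end{equation}

\begin{theorem}\label{WV}
Let $f$ be a transcendental entire function with $\ln M(r;f)=o(\sqrt r)$, and let $\psi$ be a convergent gauge. Then there is a set $E$ of finite logarithmic measure such that, for every $n\ge1$ and uniformly for $|x|=r$,
\[
\Big(\frac xN\Big)^n(\D_\W^nf)(x)=f(x)+o\Big(\frac KN\Big)M(r;f)
\]
as $r\to\infty$ outside $E$ through any set of radii on which $K=O(N)$.
\end{theorem}

If $\sigma<\frac12$ and $\psi=\psi_\delta$, then $K=o(N)$ by Lemma~\ref{compare} below, so the last restriction is void. The same lemma shows that $N^3/r=O(\ln N)$ when $\ln M(r;f)=O((r\ln r)^{1/3})$, so \eqref{old} holds for all such $f$. For $\frac13\le\sigma<\frac12$ it gives $K/N=O(N^{1-\frac1{2\sigma}+\varepsilon})$ for every $\varepsilon>0$.

\begin{corollary}\label{little}
Let $f$ be a transcendental entire function with $\ln M(r;f)=o(\sqrt r)$. Then there is a set $E$ of logarithmic density zero such that, for every $n\ge1$ and uniformly for $|x|=r$,
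\begin{equation}\label{littleest}
\Big(\frac xN\Big)^n(\D_\W^nf)(x)=f(x)+o(M(r;f))
\end{equation}
as $r\to\infty$ outside $E$. One can take $E$ of finite logarithmic measure if
\begin{equation}\label{integral}
\int_1^\infty\frac{(\ln M(r;f))^2}{r^2}\,dr<\infty,
\end{equation}
and in particular if $f$ has order smaller than $\frac12$.
\end{corollary}

The next two theorems show that these results are sharp.

\begin{theorem}\label{sharptail}
\begin{enumerate}[(i)]
\item Let $\psi$ be a divergent gauge and $0<\rho<\frac23$. There is a Wilson series with $\nu_\W(r)\asymp r^\rho$ such that, for each $r$ in a set of infinite logarithmic measure,
\[
T_k(r)\ge\frac{\mu_\W(r)}N\quad\text{for some }k\ge N+\sqrt{(1+N^2/r)\psi(N)\ln N}.
\]
If $\rho<\frac12$, its sum has order $\rho$. If $\rho\ge\frac12$, then $c_k\le\exp(-ck^{\frac1\rho-1})$ for large $k$.
\item There is a Wilson series with $c_k\le\exp(-\sqrt k)$ for which the conclusion of Theorem~\ref{tail}~(ii) fails for every gauge $\psi_\delta$.
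\end{enumerate}
\end{theorem}

Thus the gauge in Theorem~\ref{tail} must be convergent, and $\alpha=\frac12$ is not allowed in part (ii). Taking $\rho$ slightly larger than $\frac12$, we also see that the factor $1+N^2/r$ cannot be dropped for any $\alpha<1$.

\begin{theorem}\label{sharpWV}
Let $\Phi$ be a positive $C^1$ function with $r\Phi'(r)/\Phi(r)\to\sigma\in(0,\frac12]$ and $\Phi(r)=o(\sqrt r)$. Let $\psi$ be a divergent gauge with $\Phi(r)\psi(\Phi(r))=O(r)$. Then there are an entire function $f$ with $\ln M(r;f)\asymp\nu_\W(r;f)\asymp\Phi(r)$ and a constant $c>0$ such that
\[
\Big|\frac rN(\D_\W f)(r)-f(r)\Big|\ge c\,\frac KN\,M(r;f)
\]
on a set of infinite logarithmic measure.
\end{theorem}

We note two special cases.
\begin{enumerate}[(a)]
\item Take $\psi(t)=t\ln t$. For $\Phi(r)=r^\sigma$ with $\frac13<\sigma<\frac12$ we get $K\asymp N^{2-\frac1{2\sigma}}\sqrt{\ln N}$, and for $\Phi(r)=r^{1/3}\ln r$ we get $K\asymp\sqrt N(\ln N)^2$. So \eqref{old} fails at each order in $[\frac13,\frac12)$.
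\item Suppose that $\sigma=\frac12$ and $\int^\infty\Phi(r)^2r^{-2}\,dr=\infty$, as for $\Phi(r)=\sqrt{r/\ln r}$. Then $\psi(t)=\Phi^{-1}(t)/t$ is a divergent gauge, and $K\asymp N$. So \eqref{littleest} fails on a set of infinite logarithmic measure, and \eqref{integral} is the exact condition in this scale of growth.
\end{enumerate}
Finally, the hypothesis $\ln M(r;f)=o(\sqrt r)$ cannot be relaxed.

\begin{example}\label{cosh}
Let $0<\theta<\frac\pi2$. The identity ${}_2F_1(a,-a;\frac12;\sin^2\theta)=\cos2a\theta$ with $a=i\sqrt x$ gives
\[
f(x):=\cosh(2\theta\sqrt x)=\sum_{k=0}^\infty\frac{(2\sin\theta)^{2k}}{(2k)!}P_k(x).
\]
(So Wilson series represent some functions of each type less than $\pi$, contrary to a remark after \cite[Theorem 2.10]{Cheng}.) Here
\[
\frac{T_{k+1}(r)}{T_k(r)}=\frac{4(r+k^2)\sin^2\theta}{(2k+1)(2k+2)},
\]
so $N\sim\sqrt r\tan\theta$. We also have $M(r;f)=f(r)$ and $(\D_\W f)(r)=\sin\theta\,\sinh(2\theta\sqrt r)/\sqrt r$. Therefore
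\[
\frac rN\,\frac{(\D_\W f)(r)}{f(r)}\to\cos\theta\ne1 .
\]
So \eqref{littleest} fails at all large radii, however small the type $2\theta$ may be.
\end{example}

\section{Properties of the Wilson maximal term and central index}\label{sec:Prop}

In this section $f$ is a non-terminating Wilson series with $c_k\to0$. By \eqref{size}, $\mu_\W$ is locally the maximum of finitely many $T_k$. For $k>l$, the ratio $P_k(r)/P_l(r)$ increases strictly to $\infty$. It follows, as in \cite[Lemma 4.1]{Cheng}, that $\nu_\W$ is a non-decreasing step function, that $\mu_\W$ is continuous, and that both tend to $\infty$. Between the jumps of $\nu_\W$ we have
\begin{equation}\label{dmu}
\frac{d\ln\mu_\W(r)}{d\ln r}=\lambda_N(r).
\end{equation}
Since $T_N(r)\ge1$ for large $r$, \eqref{size} also gives
\begin{equation}\label{Nbound}
\ln(1/c_N)\le4\sqrt r\qquad\text{for large }r.
\end{equation}

The following lemma takes the place of comparison sequences.

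\begin{lemma}\label{two}
Let $0<v\le1$.
\begin{enumerate}[(i)]
\item If $k\ge l:=\nu_\W(re^v)$, then $\displaystyle T_k(r)\le\mu_\W(r)\exp\Big(-\frac{(k-l)v}{1+k^2/r}\Big)$.
\item If $k\le l:=\nu_\W(re^{-v})$, then $\displaystyle T_k(r)\le\mu_\W(r)\exp\Big(-\frac{(l-k)v}{2(1+l^2/r)}\Big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\theta_j:=r/(r+j^2)$. In (i), the inequality $T_k(re^v)\le T_l(re^v)$ and the convexity of the exponential function give
\[
\frac{T_k(r)}{T_l(r)}\le\prod_{j=l}^{k-1}\frac{r+j^2}{re^v+j^2}=\prod_{j=l}^{k-1}\frac1{\theta_je^v+1-\theta_j}\le\prod_{j=l}^{k-1}e^{-\theta_jv}.
\]
In (ii), the inequality $T_k(re^{-v})\le T_l(re^{-v})$ gives
\[
\frac{T_k(r)}{T_l(r)}\le\prod_{j=k}^{l-1}\big(1-\theta_j(1-e^{-v})\big)\le\prod_{j=k}^{l-1}e^{-\theta_jv/2}.
\]
It remains to note that $\theta_j$ decreases with $j$ and that $T_l(r)\le\mu_\W(r)$.
\end{proof}

Next we compare $\mu_\W(r)$ with $M(r;f)$. By Proposition~\ref{expansion}, the following lemma applies whenever $\ln M(r;f)=o(\sqrt r)$.

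\begin{lemma}\label{compare}
Suppose that $c_k^{1/k}\to0$. Then $N=o(\sqrt r)$ and $\sum_{k>\sqrt r}T_k(r)\to0$ as $r\to\infty$. For all large $r$,
\begin{equation}\label{muM}
\frac{M(r;f)}{2\sqrt r}\le\mu_\W(r)\le e^{3N^3/r}M(r;f)\qquad\text{and}\qquad N\le2\ln M(er;f).
\end{equation}
Moreover, the order of $f$ is
\[
\sigma=\limsup_{r\to\infty}\frac{\ln\ln\mu_\W(r)}{\ln r}=\limsup_{r\to\infty}\frac{\ln\nu_\W(r)}{\ln r}.
\]
\end{lemma}
\begin{proof}
The bound $N=o(\sqrt r)$ follows from \eqref{Nbound}. For large $r$ and $k>\sqrt r$, \eqref{size} gives $T_k(r)\le e^{-5k+4\sqrt r}\le e^{-k}$. This proves the second assertion and the first inequality in \eqref{muM}. If $2k^2\le t$, then \eqref{coef} gives
\[
T_k(t)\le M(t;f)\frac{\prod_{j=0}^{k-1}(t+j^2)}{\prod_{j=1}^k(t-j^2)}\le e^{3k^3/t}M(t;f).
\]
Taking $k=N$ and $t=r$ yields the second inequality. Taking $k=N$ and $t=er$, and using \eqref{lambda}, yields
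\[
\ln\mu_\W(r)+N-N^3/r\le\ln T_N(er)\le\ln M(er;f)+3N^3/r.
\]
The third inequality follows, because $N^3/r=o(N)$. Finally, \eqref{dmu} gives $\ln\mu_\W(r)\le N\ln r+O(1)$. Together with \eqref{muM}, this proves the formulas for $\sigma$.
\end{proof}

We now define the exceptional radii. The lemma that follows is a growth lemma of Borel's type; compare \cite[Lemma 2.1]{Bergweiler}.

\begin{definition}
Let $\psi$ be a gauge. A radius $r\ge1$ is \textbf{\textit{$\psi$-normal}} if
\[
\bigg|\int_{\nu_\W(r)}^{\nu_\W(re^u)}\frac{dt}{\psi(t)}\bigg|\le|u|\qquad\text{whenever }|u|\le1.
\]
The set of all other $r\ge1$ is denoted by $E_\psi$.
\end{definition}

\begin{lemma}\label{growth}
For every gauge $\psi$ and every $R>1$,
\[
\logmea(E_\psi\cap[1,R])\le5\int_0^{\nu_\W(eR)}\frac{dt}{\psi(t)}.
\]
If $\psi$ is convergent, there is a set $E$ of finite logarithmic measure such that, for each $\eta>0$, all sufficiently large $r\notin E$ are $\eta\psi$-normal.
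\end{lemma}
\begin{proof}
The function $G(s):=\int_0^{\nu_\W(e^s)}dt/\psi(t)$ is non-negative and non-decreasing. If $e^s\in E_\psi\cap[1,R]$, then $s$ is an endpoint of a closed interval $I\subset[-1,1+\ln R]$ over which $G$ increases by more than $|I|>0$. By Vitali's covering lemma, there is a disjoint family of these intervals whose five-fold dilates cover all such $s$. The lengths in this family add up to at most $G(1+\ln R)$.

If $\psi$ is convergent, each $E_{\psi/p}$ with $p=1,2,\dots$ has finite logarithmic measure. Choose $r_p$ so that $E_{\psi/p}\cap[r_p,\infty)$ has logarithmic measure at most $2^{-p}$, and let $E$ be the union of these sets.
\end{proof}

\section{Proofs of the main results}\label{sec:Proofs}

\begin{proof}[Proof of Theorem~\ref{tail}]
(i) Let $r$ be $\psi$-normal and so large that $\psi(t)\ge t$ for $t\ge N$. For $k\ne N$, put $v:=|k-N|/(2\psi(m))\le\frac12$. Since $\psi\le\psi(m)$ between $k$ and $N$, normality gives
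\[
\nu_\W(re^v)\le\frac{N+k}2\ \text{ if }k>N,\qquad\frac{N+k}2\le\nu_\W(re^{-v})\le N\ \text{ if }k<N.
\]
In both cases Lemma~\ref{two} yields
\[
T_k(r)\le\mu_\W(r)\exp\Big(-\frac{(k-N)^2}{8(1+m^2/r)\psi(m)}\Big).
\]
Now take $E$ from Lemma~\ref{growth} and apply this to the gauge $\psi/(8A)$.

(ii) We may assume that $\alpha\le1$. Enlarge $E$ so that (i) also holds for the convergent gauge $t(\ln t)^2$. For large $r\notin E$ we split the sum into three parts.
\begin{enumerate}[(1)]
\item Let $k\le2N$ and $|k-N|\ge\kappa$. Then $(1+m^2/r)\psi(m)\le16(1+N^2/r)\psi(N)$. So (i) gives $T_k(r)\le N^{-A'}\mu_\W(r)$ for any prescribed $A'$. There are at most $2N+1$ such terms, each with weight at most $(2N+1)^{|h|}$.
\item Let $k>2N$ and $k^\alpha\le8\sqrt r$. Then $1+k^2/r\le65k^{2-2\alpha}$ and $(k-N)^2\ge k^2/4$. So (i), for the gauge $t(\ln t)^2$, gives
\[
T_k(r)\le\mu_\W(r)\exp\big(-k^{2\alpha-1}/(\ln k)^2\big).
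\]
\item Let $k>2N$ and $k^\alpha>8\sqrt r$. Then \eqref{size} gives $T_k(r)\le e^{-k^\alpha/2}\le\mu_\W(r)e^{-k^\alpha/2}$.
\end{enumerate}
Since $\alpha>\frac12$, each part contributes $o(N^{-A}\mu_\W(r))$.

(iii) The hypothesis of (ii) holds, and $N=O(\sqrt r)$ by \eqref{Nbound}. So the factor $1+N^2/r$ can be absorbed into $\beta$. The last assertion follows from Proposition~\ref{expansion}.
\end{proof}

Theorem~\ref{WV} and Corollary~\ref{little} both come from the next estimate, in which the gauge need not be convergent.

\begin{proposition}\label{local}
For each $n\ge1$ there is a constant $C_n$ with the following property. Let $f$ be a transcendental entire function with $\ln M(r;f)=o(\sqrt r)$, and let $\psi$ be a gauge. If $|x|=r$ is $\psi$-normal and sufficiently large, and $K\le N/8$, then
\[
\Big|\Big(\frac xN\Big)^n(\D_\W^nf)(x)-f(x)\Big|\le C_n\frac KN\,M(r;f).
\]
\end{proposition}
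\begin{proof}
Write $M(r)$ for $M(r;f)$. All constants in this proof depend at most on $n$. Put
\[
\Lambda:=\ln N+\frac{N^3}r\ge1,\qquad v:=\frac K{\psi(N)}=\frac\Lambda K .
\]
Then $1/N\le1/K\le v\le\frac12$. Since $\psi(2N)\le4\psi(N)$, normality gives
\begin{equation}\label{nunear}
|\nu_\W(re^u)-N|\le8K\le N\qquad(|u|\le2v).
\end{equation}

(1) We first bound $M(s)$ for $s=re^{\pm v}$. Let $l:=\nu_\W(se^v)\le2N$. For $l\le k\le\sqrt s$, Lemma~\ref{two}~(i) gives $T_k(s)\le\mu_\W(s)e^{-(k-l)v/2}$. The terms with $k>\sqrt s$ add up to $o(1)$ by Lemma~\ref{compare}. Hence
\[
M(s)\le\Big(l+1+\frac2v\Big)\mu_\W(s)+o(1)\le5N\mu_\W(s).
\]
By \eqref{dmu}, \eqref{lambda} and \eqref{nunear},
\[
\ln\mu_\W(s)-\ln\mu_\W(r)=\pm Nv+O\big(vK+vN^3/r\big)=\pm Nv+O(\Lambda).
\]
Also $\ln\mu_\W(r)\le\ln M(r)+3\Lambda$ by \eqref{muM}. So the function
\[
\phi(u):=\ln M(re^u)-\ln M(r)-Nu
\]
satisfies $\phi(\pm v)\le C\Lambda$. It is convex by the three circles theorem, and $\phi(0)=0$. Therefore $\phi(u)\le C\Lambda|u|/v=CK|u|$ for $|u|\le v$. In particular,
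\begin{equation}\label{flat}
M(re^u)\le Ce^{Nu}M(r)\qquad(|u|\le1/K).
\end{equation}

(2) Let $g(w):=e^{-Nw}f(xe^w)$. By \eqref{flat}, $|g(w)|\le CM(r)$ for $|w|\le1/K$. Cauchy's inequality gives $g^{(j)}(0)=O(K^jM(r))$ for $j\le n$. As $1\le K\le N$, we obtain
\[
x^nf^{(n)}(x)=\bigg[\prod_{j=0}^{n-1}\Big(N-j+\frac d{dw}\Big)g\bigg]_{w=0}=N^nf(x)+O(KN^{n-1}M(r)).
\]

(3) By \eqref{flat} with $u=1/N$, we have $|f(y)|\le CM(r)$ for $|y|\le r+r/N$. Hence $f^{(n+1)}(y)=O((N/r)^{n+1}M(r))$ for $|y|\le r+r/(2N)$. Since $N=o(\sqrt r)$, Lemma~\ref{divdiff} gives
\[
\Big(\frac rN\Big)^n\big|(\D_\W^nf)(x)-f^{(n)}(x)\big|=O\Big(\frac N{\sqrt r}\Big)M(r).
\]
Finally, $N/\sqrt r\le K/N$ because $\psi(N)\ge N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{WV}]
Take $E$ from Lemma~\ref{growth}, and apply Proposition~\ref{local} to the gauge $\eta\psi$ with $\eta>0$ arbitrarily small. This replaces $K$ by $\sqrt\eta\,K$ and leaves $C_n$ unchanged.
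\end{proof}

\begin{proof}[Proof of Corollary~\ref{little}]
We construct a gauge adapted to $f$. For $j\ge0$ put
\[
r_j:=\inf\{r\ge1:\nu_\W(r)\ge2^j\},\qquad\varepsilon_j:=\frac{4^j}{r_j},\qquad\varepsilon_j^*:=\sum_{i\ge0}2^{-|i-j|/2}\varepsilon_i .
\]
Since $N=o(\sqrt r)$, we have $\varepsilon_j\to0$. Hence $\varepsilon_j\le\varepsilon_j^*\to0$, and $2^{-1/2}\le\varepsilon^*_{j+1}/\varepsilon^*_j\le2^{1/2}$. For $p\in\{\frac12,1\}$, let $\psi(2^j):=2^j(\varepsilon_j^*)^{-p}$. Extend $\psi$ so that it is constant on $[0,1]$ and $\ln\psi$ is linear in $\ln t$ on each $[2^j,2^{j+1}]$. The slopes lie in $[\frac12,\frac32]$, so $\psi$ is a gauge. If $2^j\le N<2^{j+1}$, then $r\ge r_j$, and therefore
\[
\frac{K^2}{N^2}=\frac{\psi(N)\ln N}{N^2}+\frac{N\psi(N)}r\le o(1)+8(\varepsilon_j^*)^{1-p}.
\]
Moreover, $\int_1^{2^J}dt/\psi(t)\le\sum_{j<J}(\varepsilon_j^*)^p$.

Take $p=\frac12$. Then $K=o(N)$ and $\int_0^Tdt/\psi(t)=o(\ln T)$. By Lemma~\ref{growth}, $E_\psi$ has logarithmic density zero. Proposition~\ref{local} gives \eqref{littleest} outside it.

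If \eqref{integral} holds, take $p=1$. By the last inequality in \eqref{muM},
\[
\sum_j\varepsilon_j=\sum_j4^j\int_{r_j}^\infty\frac{dr}{r^2}\le\frac43\int_1^\infty\frac{\nu_\W(r)^2}{r^2}\,dr<\infty .
\]
So $\sum\varepsilon_j^*<\infty$, and $\psi$ is convergent. Since $K=O(N)$, Theorem~\ref{WV} gives \eqref{littleest}.
\end{proof}

Our main examples are obtained by joining blocks of terms at prescribed radii. Let $\Phi$ be a positive $C^1$ function with $r\Phi'(r)/\Phi(r)\to\rho\in(0,1)$, and let $\Rr$ be its inverse near infinity. Let $n_1<n_2<\cdots$ be large integers with $n_{j+1}=O(n_j)$, and put $R_j:=\Rr(n_j)$. Note that
\begin{equation}\label{gap}
\ln(R_{j+1}/R_j)\asymp(n_{j+1}-n_j)/n_j .
\end{equation}

\begin{lemma}\label{splice}
Let $B_j$ be a non-zero linear combination of the $P_k$ with $n_j\le k<n_{j+1}$, and put $m_j(r):=\mu_\W(r;B_j)$. Multiply the $B_j$ successively by positive constants so that $m_j(R_j)=m_{j+1}(R_j)$ for all $j$, and let $f:=\sum_jB_j$. Then
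\begin{equation}\label{chain}
m_1(r)\le\dots\le m_j(r)>m_{j+1}(r)>m_{j+2}(r)>\cdots\qquad(R_{j-1}\le r<R_j).
\end{equation}
Furthermore $\nu_\W(r;f)\asymp\Phi(r)$, and
\begin{equation}\label{decay}
c_k\le C\big(1+c\,\Rr(k)/k^2\big)^{-k/2}\qquad\text{for large }k.
\end{equation}
If $\Phi(r)=o(\sqrt r)$, then $f$ is entire and $\ln M(r;f)\asymp\Phi(r)$.
\end{lemma}
\begin{proof}
Except at finitely many points, the derivative of $\ln(m_{i+1}/m_i)$ with respect to $\ln r$ is $\lambda_k-\lambda_l$, where $k>l$ are the central indices of the two blocks. So $m_{i+1}/m_i$ is strictly increasing, and \eqref{chain} follows. Hence the series has a maximal term at every radius, and $n_j\le N<n_{j+1}$ on $[R_{j-1},R_j)$. This gives $N\asymp\Phi(r)$.

For a small fixed $c$ and large $k$, the radius $r=c\,\Rr(k)$ therefore has $N\le k/2$. Then $T_k(r)\le T_N(r)$ implies $c_k\le c_N(1+r/k^2)^{-k/2}$. Since $c_N\le\mu_\W(1)$ by \eqref{size}, this proves \eqref{decay}.

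If $\Phi(r)=o(\sqrt r)$, then \eqref{decay} shows that $c_k^{1/k}\to0$. By \eqref{dmu}, $\ln\mu_\W(r)=O(\Phi(r))$. The last assertion now follows from \eqref{muM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharptail}]
(i) Take $\Phi(r)=r^\rho$. Starting from a large $n_1$, define
\[
n_{j+1}:=n_j+\Delta_j,\qquad\Delta_j:=\Big\lceil2\sqrt{(1+n_j^2/R_j)\psi(n_j)\ln n_j}\,\Big\rceil .
\]
Since $\rho<\frac23$ and $\psi(t)=O(t^{3/2})$, we have $\Delta_j=o(n_j)$. Hence $\Delta_{j-1}\asymp\Delta_j$. Apply Lemma~\ref{splice} with $B_j=P_{n_j}$. It gives the assertions about $\nu_\W$, the order and $c_k$. Put
\[
\ell_j:=\frac{(1+n_j^2/R_j)\ln n_j}{\Delta_j}\asymp\frac{\Delta_j}{\psi(n_j)}=o\Big(\frac{\Delta_j}{n_j}\Big).
\]
By \eqref{gap}, the interval $I_j:=[R_je^{-\ell_j},R_j)$ lies in $[R_{j-1},R_j)$ for large $j$. On $I_j$ we have $N=n_j$ and $\sqrt{(1+N^2/r)\psi(N)\ln N}\le\Delta_j$, and also
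\[
\lambda_{n_{j+1}}(r)-\lambda_{n_j}(r)\le\frac{\Delta_j}{1+n_j^2/R_j}=\frac{\ln n_j}{\ell_j}.
\]
As $T_{n_{j+1}}$ and $T_{n_j}$ agree at $R_j$, it follows that $T_{n_{j+1}}(r)\ge\mu_\W(r)/N$ on $I_j$. Finally, $\sum\ell_j=\infty$ because $\sum\Delta_j/\psi(n_j)\ge\int_{n_1}^\infty dt/\psi(t)$.

(ii) Let $L$ run through a very rapidly increasing sequence of large integers. For each $L$, put $n:=\lceil40L/\ln L\rceil+1$. Set $c_k:=e^{-\sqrt L}$ for $L/2\le k\le L$, and determine $c_n$ by $T_n(8L)=2T_L(8L)$. Let all other coefficients vanish. Then
\[
\frac{c_n}{c_L}=2\prod_{i=n}^{L-1}\Big(1+\frac{8L}{i^2}\Big)\le2e^{8L/(n-1)}\le2L^{1/5},
\]
so $c_k\le e^{-\sqrt k}$ for all $k$.

Let $4L\le r\le8L$. Then $T_n(r)\ge2T_L(r)\ge2T_k(r)$ for $L/2\le k\le L$, and $T_L(r)\ge e^{-\sqrt L}2^{2\sqrt L-1}\ge e^{\sqrt L/3}$. If $L'$ is the preceding member of the sequence, the earlier terms are at most $(1+r)^{L'}$. The later terms are at most $1$ by \eqref{size}. So $N=n$, provided that the sequence increases fast enough. Consequently
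\[
\sum_{L/2\le k\le L}T_k(r)\ge\frac L2\cdot\frac{c_L}{c_n}\,\mu_\W(r)\ge\frac{L^{4/5}}4\,\mu_\W(r).
\]
For the gauge $\psi_\delta$ we have $\kappa^2=O(L^2(\ln\ln L)^{1+\delta}/\ln L)$, so $N+\kappa<L/2$ for large $L$. Thus \eqref{tailest} fails on the intervals $[4L,8L]$, whose union has infinite logarithmic measure.
\end{proof}

For Theorem~\ref{sharpWV} we alternate two kinds of blocks. One kind has a maximal term much larger than its maximum modulus, and the other has the opposite property. Just before a junction, the central index comes from the first kind while $f$ already behaves like the second.

\begin{proof}[Proof of Theorem~\ref{sharpWV}]
The hypotheses give $t^2=o(\Rr(t))$, $t\psi(t)=O(\Rr(t))$ and $\Rr(t)\le t^C$. Starting from a large $n_1$, define
\[
\Lambda_j:=\ln n_j+\frac{n_j^3}{R_j},\qquad\Delta_j:=\Big\lceil\sqrt{\psi(n_j)\Lambda_j}\,\Big\rceil,\qquad n_{j+1}:=n_j+\Delta_j .
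\]
Then $\Delta_j=O(n_j)$. So each of $n_j$, $R_j$, $\Lambda_j$, $\Delta_j$ and $\psi(n_j)$ changes by a bounded factor when $j$ increases by $1$. Moreover
\begin{equation}\label{scales}
\frac{\Lambda_j}{\Delta_j}\le\sqrt{\frac{\Lambda_j}{n_j}}\to0,\qquad\frac{\Delta_j^2}{n_j\Lambda_j}\to\infty .
\end{equation}
Apply Lemma~\ref{splice} to the blocks
\[
B_j(x)=\begin{cases}
P_{n_j}(x)(1-x/R_j)^{w_j},\quad w_j:=\lceil\Lambda_j\rceil,&j\text{ odd},\\[4pt]
\sum_{k=n_j}^{n_j+w_j}P_k(x)/P_k(R_{j-1}),\quad w_j:=\lfloor\Delta_j/2\rfloor,&j\text{ even}.
\end{cases}
\]
In both cases $B_j$ involves only the $P_k$ with $n_j\le k\le n_j+w_j\le n_j+\Delta_j/2$. The resulting function $f$ has the required growth.

By \eqref{lambda}, the derivative of $\ln(m_{i+1}/m_i)$ with respect to $\ln r$ lies between $\Delta_i/4$ and $C\Delta_i$ on $[R_{i-1},R_{i+1}]$. Using \eqref{gap} and \eqref{scales}, we deduce that for each $A>0$ and all large $i$,
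\begin{equation}\label{separate}
\begin{aligned}
m_{i+1}(r)&\le e^{-A\Lambda_i}m_i(r)&&\text{if }r\le R_{i-1},\\
m_i(r)&\le e^{-A\Lambda_i}m_{i+1}(r)&&\text{if }r\ge\sqrt{R_iR_{i+1}}.
\end{aligned}
\end{equation}

Now let $j$ be large and odd, and drop the index $j$ from $n_j,R_j,\Lambda_j,\Delta_j,w_j$. Consider the radii
\begin{equation}\label{bad}
r=Re^{-u},\qquad0<u\le\eta\Lambda/\Delta,
\end{equation}
where $\eta\in(0,1)$ will be fixed in step (2). Until then, the constants are independent of $\eta$. By \eqref{gap} and \eqref{scales}, $r\ge\sqrt{R_{j-1}R_j}$. Hence $n\le N\le n+w$ and $K\asymp\Delta$. Write
\[
U(x):=B_j(x)=bP_n(x)(1-x/R)^w,\qquad V:=B_{j+1},\qquad W:=f-U-V,
\]
where $b>0$. Put $\mu_0:=m_j(R)=m_{j+1}(R)$ and $S:=b\,2^wP_n(r)$.

(1) We compare $S$ with $V(r)$. Expand $b(1-x/R)^w=\sum_{i=0}^wa_{n+i}P_{n+i}(x)/P_n(x)$, where each quotient is a polynomial with non-negative coefficients. Setting $x=-R$ gives $b\,2^wP_n(R)\le(w+1)\mu_0$. By \eqref{lambda},
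\[
S\le(w+1)\mu_0e^{-un+2u\Lambda}.
\]
All the terms of $V$ equal $\mu_0$ at $R$, so $V(R)\ge c\Delta\mu_0$. Since $V$ has non-negative Maclaurin coefficients and degree at most $n+C\Delta$, we get $V(r)\ge c\Delta\mu_0e^{-un-Cu\Delta}$. With \eqref{scales} this gives
\begin{equation}\label{S}
S\le C\sqrt{\Lambda/n}\;e^{C\eta\Lambda}\,V(r).
\end{equation}

(2) We show that $M(r;U)=o(V(r))$. Let $|x|=r$. If $\operatorname{Re}x\ge0$, then $|1-x/R|\le\sqrt2$, so $|U(x)|\le2^{-w/2}S$. If $\operatorname{Re}x\le0$, then for $0\le l<n$,
\[
\frac{|x+l^2|}{r+l^2}\le\Big(1-\frac{2rl^2}{(r+l^2)^2}\Big)^{1/2}\le e^{-l^2/(4r)},
\]
so $|U(x)|\le e^{-cn^3/R}S$. Since $w\ge n^3/R$, a bound of the latter form holds on the whole circle. By \eqref{S},
\[
\frac{M(r;U)}{V(r)}\le C\sqrt\Lambda\,\exp\Big(-\frac12\ln n-\frac{cn^3}R+C\eta\Lambda\Big)\le C\sqrt\Lambda\,e^{-c\Lambda+C\eta\Lambda}.
\]
We fix $\eta$ so small that this tends to $0$.

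(3) Near the point $r$, the block $U$ is much smaller still. For $y\in\{r,r^+,r^-\}$ we have $|y|\le r+\frac14$ and $|1-y/R|\le\zeta:=u+2/\sqrt R$, where $\zeta\to0$. Also $|P_n(y)|\le2P_n(r)$. Since $w\ge\Lambda\ge\ln n$ and $r\le n^C$, \eqref{S} gives
\[
|U(r)|+r|(\D_\W U)(r)|\le C\sqrt r\,\zeta^wS=o(V(r)/n).
\]

(4) Next we bound $W$. We have $m_{j+1}(r)\le V(r)$ and $m_j(r)\le e^{C\Delta u}m_{j+1}(r)\le e^{C\Lambda}V(r)$. By \eqref{chain} and \eqref{separate}, every term of $W$ therefore satisfies $T_k(r)\le C\max\{k,n\}^{-4}V(r)$. Summing and using \eqref{DP}, we find
\[
M(r;W)+r|(\D_\W W)(r)|=O(V(r)/n^2).
\]

(5) Steps (2) and (4) show that $M(r;f)\sim V(r)$. The block $V$ is a positive combination of $P_k$ with $n+\Delta\le k\le Cn$, so \eqref{DP} gives $r(\D_\W V)(r)\ge(n+\Delta-C\Lambda)V(r)$. Since $N\le n+2\Lambda$, steps (3) and (4) now yield
\[
r(\D_\W f)(r)-Nf(r)\ge(\Delta-C\Lambda)V(r)\ge\tfrac12\Delta\,M(r;f).
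\]
As $K\asymp\Delta$, this is the required inequality on the intervals \eqref{bad}. Their logarithmic lengths are $\eta\Lambda_j/\Delta_j\asymp\Delta_j/\psi(n_j)$. Consecutive terms of this sequence are comparable and $\psi$ is divergent, so the sum over odd $j$ is infinite.
\end{proof}

\section{Applications}\label{sec:App}

Consider the Wilson difference equation
\begin{equation}\label{eq}
p_n\D_\W^ny+\dots+p_1\D_\W y+p_0y=0,
\end{equation}
where the $p_k$ are polynomials and $p_n\not\equiv0$. When $p_k\not\equiv0$, let $\gamma_kx^{d_k}$ be its leading term. The \textbf{\textit{Newton polygon}} of \eqref{eq} is the convex hull of the quadrants $\{(X,Y):X\ge n-k,\ Y\le d_k-k\}$.

The following theorem was proved in \cite[Theorem 6.2]{Cheng} for solutions of order smaller than $\frac13$. Its counterpart for ordinary differences is in \cite{CF}, and has recently been refined in \cite{XLL}. The argument goes back to Valiron \cite{Valiron}.

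\begin{theorem}
Let $f$ be a transcendental entire solution of \eqref{eq} with $\ln M(r;f)=o(\sqrt r)$. Then
\[
\ln M(r;f)\sim Lr^\chi\qquad(r\to\infty),
\]
where $L>0$, and $\chi\in(0,\frac12)\cap\mathbb Q$ is the slope of an edge of the Newton polygon.
\end{theorem}
\begin{proof}
Take $E$ from Corollary~\ref{little}, and choose $x$ with $|x|=r$ and $|f(x)|=M(r;f)$. As $r\to\infty$ outside $E$,
\[
\sum_{k:p_k\not\equiv0}\gamma_kx^{d_k-k}N^k(1+o(1))=0 .
\]
The two largest terms must have comparable moduli. So every sequence of such radii has a subsequence on which $N\asymp r^\chi$, where $\chi$ is the slope of an edge. Here $0<\chi<\frac12$, because $N\to\infty$ and $N=o(\sqrt r)$. On a further subsequence, $N/x^\chi$ (principal branch) tends to a non-zero root of the polynomial $\sum\gamma_k\zeta^k$, summed over the indices on that edge. Hence there are finitely many distinct functions $g_i(r)=L_ir^{\chi_i}$ with
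\[
\min_i|N/g_i(r)-1|\to0\qquad(r\to\infty,\ r\notin E).
\]
Since $E$ has logarithmic density zero and $\nu_\W$ is monotone, Lemma~\ref{compare} shows that $f$ has order at most $\max\chi_i<\frac12$. So we may take $E$ of finite logarithmic measure.

Number the $g_i$ so that $\lim g_{i+1}/g_i>1$, and let $i(r)$ be the minimizing index. For a small fixed $\eta>0$, the monotonicity of $\nu_\W$ gives $i(r')\ge i(r)$ whenever $r<r'\le(1+\eta)r$ are large and outside $E$. The logarithmic lengths of the intervals in $E$ tend to $0$ at infinity. So $i(r)$ is eventually non-decreasing, and hence equal to a constant $i$. By monotonicity again, $N\sim g_i(r)$ with no exceptional set. Now \eqref{dmu} gives $\ln\mu_\W(r)\sim g_i(r)/\chi_i$, and \eqref{muM} gives $\ln M(r;f)\sim\ln\mu_\W(r)$.
\end{proof}

\section{Discussion}

The number $\frac13$ plays different roles in the two theorems of \cite{Cheng}. It is no obstruction to the concentration of the Wilson series, whose width changes only when $N$ exceeds $\sqrt r$. It is a true threshold for the error in the comparison of $\D_\W^nf$ with $f$. Up to logarithmic factors, that error is $N^{-1/2}$ when $N^3\le r$ and $N/\sqrt r$ when $N^3\ge r$.

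Two matters are not settled here. As in \cite{Cheng}, we have considered only the maximal term of the expansion at the origin. Also, Theorems~\ref{tail} and \ref{sharptail} identify $\frac12$ as the critical exponent in the condition $c_k\le\exp(-k^\alpha)$, but they do not determine the logarithmic factors needed at that exponent.

\begin{thebibliography}{99}
\bibitem{Bergweiler} W. Bergweiler, \textit{The size of Wiman-Valiron disks}, arXiv:0901.2690 (2009).
\bibitem{BL} W. Bergweiler and J. K. Langley, \textit{Zeros of differences of meromorphic functions}, Math. Proc. Cambridge Philos. Soc. \textbf{142} (2007), 133--147.
\bibitem{BRS} W. Bergweiler, P. J. Rippon and G. M. Stallard, \textit{Dynamics of meromorphic functions with direct or logarithmic singularities}, Proc. London Math. Soc. (3) \textbf{97} (2008), 368--400.
\bibitem{Buck} R. C. Buck, \textit{Interpolation series}, Trans. Amer. Math. Soc. \textbf{64} (1948), 283--298.
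\bibitem{Cheng} K. H. Cheng, \textit{Wiman-Valiron theory for a polynomial series based on the Wilson operator}, J. Approx. Theory \textbf{239} (2019), 174--209; arXiv:1804.06575.
\bibitem{CC} K. H. Cheng and Y. M. Chiang, \textit{Wiman-Valiron theory for a polynomial series based on the Askey-Wilson operator}, arXiv:2001.02120 (2020).
\bibitem{CF} Y. M. Chiang and S. J. Feng, \textit{On the growth of logarithmic difference of meromorphic functions and a Wiman-Valiron estimate}, Constr. Approx. \textbf{44} (2016), 313--326.
\bibitem{Hayman} W. K. Hayman, \textit{The local growth of power series: A survey of the Wiman-Valiron method}, Canad. Math. Bull. \textbf{17} (1974), 317--358.
\bibitem{IY} K. Ishizaki and N. Yanagihara, \textit{Wiman-Valiron method for difference equations}, Nagoya Math. J. \textbf{175} (2004), 75--102.
\bibitem{Macintyre} A. J. Macintyre, \textit{Wiman's method and the `flat regions' of integral functions}, Quart. J. Math. Oxford Ser. \textbf{9} (1938), 81--88.
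\bibitem{Norlund} N. E. N\o rlund, \textit{Le\c{c}ons sur les s\'eries d'interpolation}, Gauthier-Villars, Paris (1926).
\bibitem{Valiron} G. Valiron, \textit{Lectures on the general theory of integral functions}, Chelsea, New York (1949).
\bibitem{XLL} X. Xiang, J. Long and M. Li, \textit{Completely regular growth of transcendental entire solutions to linear difference equations with polynomial coefficients}, arXiv:2611.16865 (2026).
\end{thebibliography}

\end{document}
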